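# Exact approximation thresholds for matching in the streaming communication model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the streaming communication model of Boczkowski, Kerenidis and Magniez, players with bounded memory read separate streams and must solve a problem on their union. For bipartite matching with two players, near-linear memory and one final message, they showed that the best approximation ratio lies between $(e+1)/(e-1)\approx2.164$ and $3$. We determine it exactly. It is $2.357\ldots$ when each stream is in vertex-arrival order, which is the setting of their lower bound, and $3$ for edge arrivals. We also find the exact ratio for every fixed number of players and every bound on the number of streams in which an arriving vertex occurs. Our protocols are deterministic, use $O(n\log n)$ bits, and communicate only at the end. Our lower bounds hold for randomized protocols with $n^{1+\Omega(1/\log\log n)}$ bits of memory and $n^{\Omega(1/\log\log n)}$ rounds of interaction at adaptively chosen times.

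## 1. Introduction

### 1.1 The model

Let $G$ be a bipartite graph with $n$ vertices on each side and maximum matching size $\nu(G)$. Its edges are distributed among $k$ streams, one per player, where $k$ is a constant.

In each time slot, each player reads an edge or a blank and updates an $S$-bit memory. Any player may then decide, based on its memory, to call a *round*. In a round, all memories are replaced by an arbitrary function of all the memories. When the streams end, a referee who sees all the memories outputs a set of vertex pairs. All these actions may depend on $n$, on the time, and on public random coins.

The output is a *$\rho$-approximation* if it is a matching of $G$ of size at least $\nu(G)/\rho$. A protocol *uses $R$ rounds* if its expected number of rounds is at most $R$ on every admissible input.

For $k=2$, this model simulates that of [BKM] with memory $2S+O(\log n)$, because a message is determined by the sender's memory, its last input symbol and the coins. The *one-way* protocols of [BKM] correspond to $R=0$, with Bob acting as referee.

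We consider two kinds of input.

- **Edge arrivals.** The streams are arbitrary.
- **Vertex arrivals with overlap $s$**, where $1\le s\le k$. In each stream, the edges at any one right vertex are consecutive. Each right vertex occurs in at most $s$ streams.

### 1.2 Previous results

All results in this subsection concern memory $n\,\mathrm{polylog}\,n$.

For a single stream, both problems are settled. The optimal ratio for vertex arrivals is $e/(e-1)$, with upper bounds in [KVV, GKK] and the lower bound due to Kapralov [K13]. For edge arrivals, following [GKK, K13, K21, AJX1], Assadi, Jiang and Xiang [AJX2] recently proved that the greedy ratio $2$ is optimal.

For two streams, Boczkowski, Kerenidis and Magniez [BKM] gave a one-way protocol with ratio $3$. They proved a one-way lower bound of $(e+1)/(e-1)$ and left the optimal ratio open. In their hard instances, each stream is in vertex-arrival order and the two streams share vertices on both sides, so $k=s=2$. They also observed that $n$ rounds suffice for ratio $2$.

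Their reduction turns a suitable single-stream hard distribution with ratio $1/(1-\alpha)$ into a two-stream lower bound of $(1+\alpha)/(1-\alpha)$. Formally substituting $\alpha=1/2$ from [AJX2] gives $3$ for one-way protocols with edge arrivals. I have not seen this stated, but that special case should be credited to the combination of the two papers. For vertex arrivals, $\alpha=1/e$ is already optimal, so their reduction cannot go beyond $2.164\ldots$.

In the related simultaneous model, where only message length is limited, Assadi, Khanna, Li and Yaroslavtsev [AKLY] identified $\sqrt k$ as the order of the threshold for vertex-partitioned inputs.

### 1.3 New results

For $1\le s\le k$, let $r\ge0$ and $\theta>0$ be the unique solution of

$$\frac{r^2}{2}=(s-1)\big((1+r)e^\theta-1-r-\theta\big),\tag{1}$$

$$k\theta(1+r)+\frac{kr^2}{2}-(k-1)(1-e^{-\theta})=s,\tag{2}$$

and define

$$\rho_{k,s}=\frac{s+r}{1+r-e^{-\theta}}.$$

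**Theorem 1.** *Fix $1\le s\le k$ and $\varepsilon\in(0,1)$. Let $\rho^*=\rho_{k,s}$ for vertex arrivals with overlap $s$, and let $\rho^*=k+1$ for edge arrivals.*

**(a)** *There is a deterministic protocol with $R=0$ and $S=O(n\log n)$ that always outputs a $(\rho^*+\varepsilon)$-approximation.*

**(b)** *There are a constant $c>0$ and, for every large $n$, an input distribution with the following property. Every randomized protocol with*

$$S\le n^{1+c/\log\log n}\qquad\text{and}\qquad R\le n^{c/\log\log n}$$

*outputs a $(\rho^*-\varepsilon)$-approximation with probability $o(1)$. No edge occurs twice in these inputs.*

| Input | $k=1$ (known) | $k=2$, earlier one-way bounds | $k=2$ | $k=3$ | large $k$ |
|---|---|---|---|---|---|
| edge arrivals | 2 | [2.164, 3] | **3** | 4 | $k+1$ |
| vertex arrivals, $s=k$ | 1.582 | [2.164, 3] | **2.357** | 3.083 | $\sim k/\sqrt2$ |
| vertex arrivals, $s=1$ | 1.582 | [1.582, 3] | **1.865** | 2.085 | $\sim\sqrt{k/2}$ |

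For $k=s=2$, the solution is $r\approx0.96577$, $\theta\approx0.34583$ and $\rho_{2,2}\approx2.35727$.

Theorem 1 goes beyond the combination of [BKM] and [AJX2] in three ways.

1. For vertex arrivals, it improves both the lower and the upper bound, and the new bounds meet.
2. The lower bounds hold for interactive protocols. In particular, polylogarithmically many rounds give no better ratio than none.
3. The thresholds are exact for all $k$ and $s$.

The theorem also shows that the bound $2.164$ of [BKM] depends on arriving vertices being shared between the streams. If each right vertex arrives only once, with all its edges, the optimal ratio is $1.865\ldots$.

### 1.4 Methods and credit

The vertex-arrival protocol is the BALANCE rule of Kalyanasundaram and Pruhs [KP], whose fractional version is used for streaming in [K13]. We analyze it with a price function, in the style of online primal–dual analyses [BJN]. The price function needed here has an exponential piece followed by a linear piece.

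For the lower bounds we use *templates*, a multi-player variant of the blueprints of [AJX1]. The colorings used to expand templates adapt the Ruzsa–Szemerédi constructions of [F+, GKK, AJX1]. Gluing randomly relabeled copies, and making streams edge-disjoint by duplicating vertices, are ideas from [BKM].

Our vertex-arrival template begins like Kapralov's instance [K13] and then adds a second stage. In that stage, some arriving vertices serve only to conceal the useful edges. These same vertices are matched in *another* player's first stage.

Apart from textbook facts, the only external result used is the blueprint theorem of [AJX2], stated in Section 5.2. It is needed only for the edge-arrival lower bound.

## 2. The constants

For fixed $\theta>0$, equation (1) is a quadratic in $r$ with exactly one nonnegative root:

$$r(\theta)=(s-1)(e^\theta-1)+\sqrt{(s-1)^2(e^\theta-1)^2+2(s-1)(e^\theta-1-\theta)}.$$

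This function is continuous and nondecreasing, and it tends to $0$ as $\theta\to0$. The left side of (2) is strictly increasing in $\theta$ and nondecreasing in $r$. Along the curve $r=r(\theta)$ it therefore increases strictly from $0$ to $\infty$. So the solution exists and is unique.

The asymptotics in the table follow directly. If $s=1$, then $r=0$ and $k(\theta-1+e^{-\theta})=e^{-\theta}$, so $\theta\sim\sqrt{2/k}$. If $s=k\to\infty$, then (2) gives $r^2\le2$, so (1) gives $\theta\to0$, and (2) then gives $r\to\sqrt2$.

Put

$$b=(1+r)e^\theta-1-r-\theta,\qquad \lambda=\frac1{1+r-e^{-\theta}},\qquad \mu=\lambda(1-e^{-\theta}),$$

$$\kappa=\lambda\Big(\theta(1+r)+\frac{r^2}2-(1-e^{-\theta})\Big).$$

Then $1-\mu=\lambda r\ge0$ and $\lambda-\mu=\lambda e^{-\theta}$.

**Lemma 2.** *We have*

$$1+k\kappa=1-\mu+s\lambda=\rho_{k,s}\tag{3}$$

*and*

$$1+k\big((1+r)e^\theta-1\big)=\rho_{k,s}\,(1+kb).\tag{4}$$

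*Proof.* Write $1=\lambda(r+1-e^{-\theta})$. Then (2) gives $1+k\kappa=\lambda(r+s)$. Also $1-\mu+s\lambda=\lambda(r+s)=\rho_{k,s}$. This proves (3).

Expanding in the same way,

$$r+\theta-\kappa-\frac{\lambda r^2}2=\lambda\big(1+r-e^{-\theta}(1+r+\theta)\big)=(\lambda-\mu)b.$$

By (1), $r^2/2=(s-1)b$. Hence

$$(1+r)e^\theta-1=r+\theta+b=\kappa+(1-\mu+s\lambda)b.$$

Multiply by $k$, add $1$ and apply (3) to obtain (4). ∎

## 3. Upper bounds

In both protocols, each player stores some edges of its own stream. The referee outputs a maximum matching of the union $H$ of the stored edges. Let $C$ be a minimum vertex cover of $H$. By König's theorem, $|C|=\nu(H)$.

### 3.1 Edge arrivals

As in [BKM], each player stores a greedy maximal matching. The non-isolated vertices of $H$ then cover $G$. Each of them lies in $C$ or is adjacent in $H$ to a vertex of $C$. Since $H$ has maximum degree at most $k$, we get $\nu(G)\le(k+1)|C|=(k+1)\nu(H)$.

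### 3.2 Vertex arrivals

Fix a positive integer $m$. Each player runs the following rule, counting only its own tokens.

> After reading the edges of a right vertex $v$, repeat $m$ times: choose a neighbor $u$ of $v$ in this stream that has the fewest tokens, put a token on $u$, and store the edge $uv$.

This uses $O(mn\log n)$ bits. We say that these $m$ tokens *come from* $v$.

**The price function.** Define

$$g(x)=\begin{cases}\lambda e^{-\theta}(e^x-1),&0\le x\le\theta,\\ \min\{1,\ \mu+\lambda(x-\theta)\},&x\ge\theta.\end{cases}$$

This function is nondecreasing and $\lambda$-Lipschitz, with $g(0)=0$, $g(\theta)=\mu$ and $g(\theta+r)=1$. Integration gives

$$\int_0^\infty(1-g)=\theta-\lambda e^{-\theta}(e^\theta-1-\theta)+\frac{\lambda r^2}2=\kappa.$$

By monotonicity,

$$\frac1m\sum_{j\ge0}\big(1-g(j/m)\big)\le\kappa+\frac1m.\tag{5}$$

Write $y_+=\max\{y,0\}$. Almost everywhere, $g'\le\lambda-(\mu-g)_+$. Integrating over $[x,x+1/m]$ and using the Lipschitz bound gives

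$$g(x+1/m)-g(x)+\frac{(\mu-g(x))_+}{m}\le\frac\lambda m\Big(1+\frac1m\Big).\tag{6}$$

**The charging argument.** Suppose $C$ has $p$ left vertices and $q$ right vertices. Let $q_i$ be the number of right vertices of $C$ that occur in stream $i$. Then $\sum_iq_i\le sq$.

Fix a maximum matching of $G$ and assign each of its edges to one player who read it. At most $p$ of these edges have their left end in $C$. Among the remaining edges assigned to player $i$, let $a_i$ count those whose right end is outside $C$, and let $a_i'$ count those whose right end is in $C$. Then $\sum_i a_i'\le q$.

**Lemma 3.** *For every player $i$,*

$$a_i+\mu a_i'\le(\kappa+1/m)\,p+\lambda(1+1/m)\,q_i.$$

*Proof.* Consider only the tokens of player $i$. A token $f$ placed on a vertex that already has $j$ tokens has *level* $x_f=j/m$. Let $\ell_u$ be the final number of tokens on the left vertex $u$, divided by $m$.

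If $uv$ is in stream $i$ and $f$ comes from $v$, the rule ensures that $\ell_u\ge x_f$. So for $\gamma\in\{1,\mu\}$,

$$\gamma\le g(\ell_u)+\frac1m\sum_{f\text{ from }v}(\gamma-g(x_f))_+.$$

Sum this with $\gamma=1$ over the $a_i$ edges and with $\gamma=\mu$ over the $a_i'$ edges. These edges are vertex-disjoint and all terms are nonnegative, so

$$a_i+\mu a_i'\le\sum_{\text{left }u\notin C}g(\ell_u)+\frac1m\sum_{f\text{ from }C}(\mu-g(x_f))_++\frac1m\sum_{f\text{ not from }C}(1-g(x_f)).\tag{7}$$

By telescoping, $g(\ell_u)$ is the sum of $g(x_f+1/m)-g(x_f)$ over the tokens on $u$. Since $C$ covers $H$, every token on a vertex $u\notin C$ comes from $C$. Exactly $mq_i$ tokens come from $C$. By (6), the first two terms of (7) therefore total at most $\lambda(1+1/m)q_i$.

Every token that does not come from $C$ lies on one of the $p$ left vertices of $C$. The tokens on any one vertex have distinct levels. By (5), the last term of (7) is at most $(\kappa+1/m)p$. ∎

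Lemma 3 and (3) now give

$$\begin{aligned}\nu(G)&\le p+(1-\mu)\sum_ia_i'+\sum_i(a_i+\mu a_i')\\ &\le\Big(1+k\kappa+\frac km\Big)p+\Big(1-\mu+s\lambda+\frac{s\lambda}m\Big)q\\ &\le\Big(\rho_{k,s}+\frac{k+s\lambda}{m}\Big)\nu(H).\end{aligned}$$

Taking $m\ge(k+s\lambda)/\varepsilon$ completes the proof of Theorem 1(a).

## 4. From finite templates to lower bounds

### 4.1 Templates and gluings

A **template** consists of the following finite data.

- Integers $A\ge2$ and $T\ge1$, and a set $B$ of *blocks*, each designated left or right. The *nodes* are the pairs $(\beta,\omega)\in B\times\mathbb Z_A^T$. A node lies on the side of its block.
- A set of *marked* nodes.
- For each *phase* $\tau\in[T]$, a set of *$\tau$-links*. A $\tau$-link is a pair $((\beta,\alpha),(\beta',\alpha'))$, where $\beta$ is a left block, $\beta'$ is a right block, and $\alpha,\alpha'\in\mathbb Z_A^{\tau-1}$.

These data must satisfy one condition.

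> **Covering condition.** For every $\tau$-link as above and every $z\in\mathbb Z_A^{T-\tau+1}$, at least one of $(\beta,\alpha z)$ and $(\beta',\alpha'z)$ is marked.

The *template graph* joins $(\beta,\alpha z)$ to $(\beta',\alpha'z')$ for every link and all suffixes $z,z'$. The covering condition concerns only equal suffixes, so two unmarked nodes may be adjacent.

A **$k$-gluing** consists of a finite set $W$ of left and right vertices, a nonempty subset $W_0\subseteq W$, and side-preserving injections $\iota_1,\dots,\iota_k$ from the nodes into $W$. Each $\iota_i$ must map all marked nodes into $W_0$. Let $\Gamma$ be the union of the $k$ images of the template graph. The **gap** of the gluing is $\nu(\Gamma)/|W_0|$.

**Theorem 4.** *Suppose a template has a $k$-gluing with gap greater than $\rho>0$. Then the conclusion of Theorem 1(b) holds for edge arrivals with $\rho$ in place of $\rho^*-\varepsilon$.*

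*Suppose also that each right block occurs in links of only one phase, and that each right vertex of $W$ lies in the image of at most $s$ of the maps $\iota_i$. Then the conclusion holds for vertex arrivals with overlap $s$.*

The rest of this section proves Theorem 4. The template and gluing are fixed, and implicit constants may depend on them and on $\rho$. Choose $\delta\in(0,1/2)$ such that

$$(1-2\delta)\,\nu(\Gamma)>\rho\,(|W_0|+3\delta),\tag{8}$$

and put $\eta=\delta/(3AkT|W|)$.

### 4.2 Colorings and parameters

Let $d$ be the largest integer with $(Ad)^{dT}\le\sqrt n$, and let $t=\lfloor e^{\eta^2d/4}\rfloor$. Then $d=\Theta(\log n/\log\log n)$ and $t=n^{\Theta(1/\log\log n)}$.

There exist $u_1,\dots,u_t\in\{\pm1\}^d$ with $|\langle u_j,u_{j'}\rangle|\le\eta d$ for all $j\ne j'$. Indeed, by Hoeffding's inequality, random vectors fail this requirement with probability at most $\binom t2\cdot2e^{-\eta^2d/2}<1$.

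Let $X=(\mathbb Z_{Ad})^d$. For $x\in X$ and $j\in[t]$, write

$$\langle x,u_j\rangle\bmod Ad=\chi_j(x)\,d+\psi_j(x),\qquad 0\le\chi_j(x)<A,\quad 0\le\psi_j(x)<d.$$

We regard $\chi_j(x)$ as a color in $\mathbb Z_A$. Call $x$ *$j$-stable* if $A\eta d\le\psi_j(x)<d-A\eta d$. For large $n$ and every integer $0\le a<A$, the following hold.

- **(P1)** The color classes of $\chi_j$ have equal size. At most a $3A\eta$ fraction of $X$ is not $j$-stable.
- **(P2)** $\chi_j(x+au_j)=\chi_j(x)+a$.
- **(P3)** If $x$ is $j$-stable and $j'\ne j$, then $\chi_j(x+au_{j'})=\chi_j(x)$.

Property (P1) holds because $\langle x,u_j\rangle$ is uniform in $\mathbb Z_{Ad}$ for uniform $x$. Property (P2) holds because $\langle u_j,u_j\rangle=d$. Property (P3) holds because $|a\langle u_{j'},u_j\rangle|\le A\eta d$.

Set

$$M=(|X|/A)^T,\qquad L=\lfloor\sqrt t\rfloor,\qquad K=\Big\lfloor\frac n{L|W|M}\Big\rfloor,\qquad N=MK.$$

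Since $M\le\sqrt n$ and $t=n^{o(1)}$, for large $n$ we have

$$K>kT,\qquad N=\Theta(n/\sqrt t),\qquad L|W|N\le n.$$

Choose $c>0$ so that $n^{c/\log\log n}\le t^{1/4}$ for large $n$. It suffices to consider protocols with

$$S\le nt^{1/4},\qquad R\le t^{1/4}.\tag{9}$$

The input will consist of $L$ independent *epochs*. We first describe one epoch.

### 4.3 One epoch

**Vertices.** The vertex set of the epoch is $U=W\times[M]\times\mathbb Z_K$, with sides inherited from $W$. Choose, independently and uniformly, a vector $J\in[t]^T$ and a side-preserving permutation $\Pi$ of $U$.

The *local vertices* are the triples $(\beta,x,\zeta)\in B\times X^T\times\mathbb Z_K$. Write

$$\chi_J(x)=(\chi_{J_1}(x_1),\dots,\chi_{J_T}(x_T)).$$

The *type* of $(\beta,x,\zeta)$ is the node $(\beta,\chi_J(x))$. By (P1), there are exactly $N$ local vertices of each type.

Let $\pi_J(x)\in[M]$ be the lexicographic rank of $x$ among the elements of $X^T$ with the same value of $\chi_J$. The local vertices are embedded for player $i$ by

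$$\sigma_i(\beta,x,\zeta)=\Pi\big(\iota_i(\beta,\chi_J(x)),\ \pi_J(x),\ \zeta\big).$$

For every value of $J$, the map $\sigma_i$ is a uniformly random side-preserving injection into $U$. Hence **each individual $\sigma_i$ is independent of $J$**.

**Edges.** An *$(i,\tau)$-candidate* is a pair of local vertices

$$(\beta,x,\zeta),\qquad(\beta',y,\ \zeta+(i-1)T+\tau)$$

satisfying two conditions:

1. $((\beta,\chi_J(x)_{<\tau}),(\beta',\chi_J(y)_{<\tau}))$ is a $\tau$-link.
2. For each $l\in[T]$, there are $j_l\in[t]$ and $0\le a_l<A$ with $y_l=x_l+a_lu_{j_l}$.

The set of $(i,\tau)$-candidates depends on $J$ only through $J_{<\tau}$.

For each $(i,\tau)$, let $Y_{i,\tau}$ be a vector with one bit for each pair of local vertices. Each bit equals $1$ with probability $1-\delta$. All bits are independent of each other and of $(J,\Pi)$. An $(i,\tau)$-candidate is *retained* if its bit in $Y_{i,\tau}$ equals $1$.

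The epoch has $T$ phases of $n^2$ slots each. In phase $\tau$, player $i$ reads the $\sigma_i$-images of the retained $(i,\tau)$-candidates, followed by blanks. The candidates are listed in a fixed order that groups them by right endpoint. Thus player $i$'s input in phase $\tau$ is a function of $(\sigma_i,J_{<\tau},Y_{i,\tau})$.

Each pair in $U$ is the image of at most one candidate. Indeed, after undoing $\Pi$, the difference of the $\mathbb Z_K$-coordinates determines $(i,\tau)$, and $\sigma_i$ is injective. So no edge is repeated.

Under the additional hypotheses of Theorem 4, a right vertex occurs in at most $s$ streams, and in only one phase of each. The input is then a vertex-arrival input with overlap $s$.

**Lemma 5.** *For every $J$ and $\Pi$, the images of the candidates contain a matching of size $\nu(\Gamma)N$.*

*Proof.* An edge of $\Gamma$ is the image under some $\iota_i$ of a template edge between nodes $(\beta,\omega)$ and $(\beta',\omega')$, arising from some $\tau$-link. Take $j_l=J_l$ and $a_l\equiv\omega'_l-\omega_l\pmod A$ for all $l$.

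By (P2), the resulting $(i,\tau)$-candidates form a perfect matching between the local vertices of these two types. So for each edge $ww'$ of $\Gamma$, the images of the candidates contain a perfect matching between $\Pi(\{w\}\times[M]\times\mathbb Z_K)$ and $\Pi(\{w'\}\times[M]\times\mathbb Z_K)$. Take the union over a maximum matching of $\Gamma$. ∎

Call a local vertex $(\beta,x,\zeta)$ *stable* if $x_l$ is $J_l$-stable for every $l$. Call a candidate *exposed* if both its ends are stable and have unmarked types. Whether a candidate is exposed depends only on $J$.

Let $Z$ consist of $\Pi(W_0\times[M]\times\mathbb Z_K)$ together with the images of all unstable local vertices under all the $\sigma_i$. Every edge of the epoch that avoids $Z$ is the image of an exposed candidate. There are at most $|W|N$ local vertices, so (P1) gives

$$|Z|\le|W_0|N+k\cdot3A\eta T\cdot|W|N=(|W_0|+\delta)N.\tag{10}$$

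**Lemma 6.** *Fix $J_{<\tau}$ and an $(i,\tau)$-candidate. Over the choice of $J_{\ge\tau}$, the candidate is exposed with probability at most $T/t$.*

*Proof.* Fix a representation $y_l=x_l+a_lu_{j_l}$ of the candidate. With probability at least $1-T/t$, we have $J_l\ne j_l$ for every $l\ge\tau$.

Suppose this happens and the left end is stable. By (P3), $\chi_{J_l}(y_l)=\chi_{J_l}(x_l)$ for every $l\ge\tau$. The two types therefore extend a $\tau$-link by the same suffix. By the covering condition one of them is marked, so the candidate is not exposed. ∎

### 4.4 An epoch without communication

We use two standard facts about the Kullback–Leibler divergence $D$, measured in bits.

**Fact A.** *Let $Q$ be a product distribution of full support on finitely many bits, and let $P$ be any distribution on those bits. Let $I$ be a random set of coordinates that contains each coordinate with probability at most $\gamma$. Then the marginals satisfy*

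$$\mathbb E_I\,D(P_I\|Q_I)\le\gamma D(P\|Q).$$

To see this, order the coordinates and put $d_j=\mathbb E_{Y\sim P}\,D(P(Y_j\mid Y_{<j})\|Q_j)\ge0$. The chain rule gives $D(P\|Q)=\sum_jd_j$. The chain rule and convexity give $D(P_I\|Q_I)\le\sum_{j\in I}d_j$. Now take expectations.

**Fact B.** *For every event $E$, we have $P(E)\log_2(1/Q(E))\le D(P\|Q)+1$.*

This follows from the data-processing inequality applied to the indicator of $E$.

**Lemma 7.** *Suppose deterministic players begin an epoch with fixed memories and hold no rounds during it. Let $F$ be a set of pairs determined by their final memories. The probability that $F$ is a matching in the epoch's graph with $|F|>(|W_0|+2\delta)N$ is at most*

$$\xi:=\frac{kT^2S/t+1}{\delta^2N}.$$

*Proof.* Let $m_{i,\tau}$ be the memory of player $i$ after phase $\tau$, with $m_{i,0}$ fixed. There are fixed functions $f_{i,\tau}$ such that

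$$m_{i,\tau}=f_{i,\tau}(m_{i,\tau-1},\sigma_i,J_{<\tau},Y_{i,\tau}).\tag{11}$$

Let $\Lambda$ consist of $J$, $\Pi$ and all the memories $m_{i,\tau}$. Let $Q$ be the prior law of one vector $Y_{i,\tau}$.

*The conditional law of the bits.* Given $J$ and $\Pi$, specifying all the memories imposes exactly the constraints (11), one on each vector $Y_{i,\tau}$. These vectors therefore remain independent given $\Lambda$. The conditional law of $Y_{i,\tau}$ is $P_{i,\tau}=Q(\,\cdot\mid E_{i,\tau})$, where $E_{i,\tau}$ is the set of vectors satisfying (11). This law is determined by

$$\Lambda_{i,\tau}=(\sigma_i,\ J_{<\tau},\ m_{i,\tau-1},\ m_{i,\tau}).$$

The vector $Y_{i,\tau}$ is independent of the first three entries of $\Lambda_{i,\tau}$. Consequently

$$\mathbb E\,D(P_{i,\tau}\|Q)=\mathbb E\log_2\frac1{Q(E_{i,\tau})}=\mathrm H(m_{i,\tau}\mid\sigma_i,J_{<\tau},m_{i,\tau-1})\le S,$$

where $\mathrm H$ denotes entropy.

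*Restricting to exposed candidates.* The tuple $\Lambda_{i,\tau}$ is a function of $\sigma_i$, $J_{<\tau}$ and $Y_{i,1},\dots,Y_{i,\tau}$. The map $\sigma_i$, the vector $J$ and the bits are mutually independent. So $J_{\ge\tau}$ is still uniform given $\Lambda_{i,\tau}$.

Condition on $\Lambda_{i,\tau}$ and apply Fact A, with $I$ the set of exposed $(i,\tau)$-candidates. Lemma 6 allows $\gamma=T/t$. Averaging over $\Lambda_{i,\tau}$ gives

$$\mathbb E\,D\big((P_{i,\tau})_I\,\|\,Q_I\big)\le TS/t.$$

Let $D_\Lambda$ be the divergence of the joint law of the bits of all exposed candidates, given $\Lambda$, from their prior law. Divergence is additive over products, so

$$\mathbb E\,D_\Lambda\le kT^2S/t.$$

*The output.* Fix $\Lambda$. This determines $F$, $Z$, the exposed candidates and their images. Suppose the event in the lemma is possible given $\Lambda$. Then $F$ is a matching, and by (10) more than $\delta N$ of its pairs avoid $Z$. Each of these pairs is the image of a unique candidate, which is exposed.

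The event requires all these candidates to be retained. Under the prior law, this has probability at most $(1-\delta)^{\delta N}\le2^{-\delta^2N}$. By Fact B, its probability given $\Lambda$ is at most $(D_\Lambda+1)/(\delta^2N)$. Averaging over $\Lambda$ proves the lemma. ∎

### 4.5 Allowing interaction

The full input consists of $L$ independent epochs on fixed disjoint vertex sets, presented one after another. Add isolated vertices so that each side has $n$ vertices. By Lemma 5 and Hoeffding's inequality, with probability $1-o(1)$,

$$\nu(G)\ge(1-2\delta)\,\nu(\Gamma)LN.\tag{12}$$

Consider a protocol satisfying (9). Call an epoch *lucky* if the output, restricted to that epoch's vertices, is a matching in its graph of size greater than $(|W_0|+2\delta)N$. We claim that for every $j\in[L]$,

$$\Pr[\text{epoch }j\text{ is lucky}]\le\Pr[\text{a round is called in epoch }j]+\xi.\tag{13}$$

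To prove this, fix the coins and the inputs of all other epochs. This fixes the memories at the start of epoch $j$ and leaves the distribution of epoch $j$ unchanged. Run the players through epoch $j$ with all rounds suppressed. From the resulting memories, run the rest of the protocol normally on the fixed later inputs. Let $F$ be the output restricted to the vertices of epoch $j$.

The set $F$ is a function of the memories at the end of the suppressed epoch, so Lemma 7 applies to it. If the real execution calls no round in epoch $j$, the two executions coincide. Averaging over what was fixed proves (13).

Summing (13) over $j$, the expected number of lucky epochs is at most $R+L\xi$. By (9) and $N=\Theta(n/\sqrt t)$, both $R/L$ and $\xi$ are $O(t^{-1/4})$. By Markov's inequality, with probability $1-o(1)$ at most $\delta L/|W|$ epochs are lucky.

In that case, an output that is a matching of $G$ has size at most

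$$L(|W_0|+2\delta)N+\frac{\delta L}{|W|}\cdot|W|N=(|W_0|+3\delta)LN.$$

By (8), this is less than $\nu(G)/\rho$ whenever (12) holds. Theorem 4 follows. ∎

## 5. Optimal templates

It remains to construct gluings whose gaps tend to $\rho^*$.

### 5.1 Vertex arrivals

Choose rationals $h_0>h_1>\dots>h_\ell=1$ and an index $\ell_0\in[\ell]$. If $s=1$, take $\ell_0=\ell$. Call the steps $1,\dots,\ell_0$ *early* and the steps $\ell_0+1,\dots,\ell$ *late*. Put $T=\ell+1$, let $\Delta_\tau=h_{\tau-1}-h_\tau$ for $\tau\le\ell$, and set

$$w_\tau=\begin{cases}\Delta_\tau,&\tau\text{ early},\\ \Delta_\tau h_{\tau-1},&\tau\text{ late},\\ 1,&\tau=T.\end{cases}$$

Choose $A$ and sets $\Sigma_\tau\subseteq\mathbb Z_A$ with $|\Sigma_\tau|/A=h_\tau/h_{\tau-1}$ for every $\tau\le\ell$. A word $\omega$ *passes step $\tau$* if $\omega_\tau\in\Sigma_\tau$.

Let $D_0$ be a positive integer divisible enough that all the counts below are integers. The *mass* of a set of nodes, or of vertices of $W$, is its cardinality divided by $D_0A^T$.

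**The template.**

- There are $D_0h_0$ left blocks. A left node is marked exactly when its word passes all the steps $1,\dots,\ell$.
- For each $\tau\in[T]$, there are $D_0w_\tau$ right blocks *of phase $\tau$*. A node in such a block is marked exactly when its word fails at least one of the steps $\tau,\dots,\ell$. In particular, no right node of phase $T$ is marked.
- The $\tau$-links are all pairs $((\beta,\alpha),(\beta',\alpha'))$ in which $\beta$ is a left block, $\alpha$ passes the steps $1,\dots,\tau-1$, and $\beta'$ is a right block of phase $\tau$. The prefix $\alpha'$ is arbitrary.

The covering condition holds. If the common suffix passes all the steps $\tau,\dots,\ell$, then the left node is marked. Otherwise the right node is marked. Also, each right block occurs in links of only one phase.

**Masses.** The left nodes that pass steps $1,\dots,\tau$ have mass $h_\tau$. So the left nodes whose first failure is at step $\tau$ have mass $\Delta_\tau$, and the marked left nodes have mass $1$.

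A fraction $1/h_{\tau-1}$ of the right nodes of phase $\tau$ is unmarked. The marked right nodes of the early and late phases therefore have total masses

$$b'=\sum_{\tau\text{ early}}\Delta_\tau\Big(1-\frac1{h_{\tau-1}}\Big),\qquad b''=\sum_{\tau\text{ late}}\Delta_\tau(h_{\tau-1}-1),$$

respectively. Put $\bar b=\max\{b',\,b''/(s-1)\}$ if $s\ge2$, and $\bar b=b'$ if $s=1$.

**The gluing.** Let $W_0$ be the disjoint union of a left set $C_0$ of mass $1$ and right sets $C_1,\dots,C_k$, each of mass $\bar b$. Define the injection $\iota_i$ as follows.

- It maps the marked left nodes onto $C_0$.
- It maps the marked right nodes of early phases into $C_i$.
- It maps the marked right nodes of late phases into $C_{i+1}\cup\dots\cup C_{i+s-1}$, with indices taken cyclically in $[k]$.
- It maps the unmarked nodes to new vertices private to player $i$.

The definition of $\bar b$ and the inequality $s\le k$ make this possible. Each right vertex lies in at most $s$ images, so the additional hypotheses of Theorem 4 hold.

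**A large matching.** In the template graph, every left node that passes steps $1,\dots,\tau-1$ is adjacent to every right node of phase $\tau$. In each of the $k$ copies, match the left nodes whose first failure is at step $\tau$ with

- all right nodes of phase $\tau$, if $\tau$ is early;
- the unmarked right nodes of phase $\tau$, if $\tau$ is late.

In both cases the two sets have mass $\Delta_\tau$. Copy $i$ uses only its private vertices and vertices of $C_i$, so these $k$ matchings are vertex-disjoint. Finally, match $C_0$ with the right nodes of phase $T$ in copy $1$. The gap is therefore at least

$$\frac{1+k(h_0-1)}{1+k\bar b}.\tag{14}$$

Now let $\max_\tau\Delta_\tau\to0$, with $h_0\to(1+r)e^\theta$ and $h_{\ell_0}\to1+r$. When $s=1$ we have $r=0$, which agrees with the choice $\ell_0=\ell$. The sums $b'$ and $b''$ are Riemann sums, and

$$b'\to\int_{1+r}^{(1+r)e^\theta}\Big(1-\frac1h\Big)\,dh=b,\qquad b''\to\int_1^{1+r}(h-1)\,dh=\frac{r^2}2=(s-1)b.$$

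Hence $\bar b\to b$. By (4), the quantity (14) tends to $\rho_{k,s}$. A sufficiently fine choice gives a gap greater than $\rho_{k,s}-\varepsilon$, and Theorem 4 proves Theorem 1(b) for vertex arrivals.

### 5.2 Edge arrivals

We use the following result, with its definitions written out.

**Theorem 8 (Assadi, Jiang and Xiang [AJX2, Theorem 3]).** *There are values $v$ arbitrarily close to $2/3$ for which the following object exists. For some integers $A$ and $P$, there is a matching $\mathcal M=\mathcal M_1\sqcup\dots\sqcup\mathcal M_P$ of size $vA^P$ between $\{\mathsf L(x):x\in[A]^P\}$ and $\{\mathsf R(y):y\in[A]^P\}$. Whenever $\mathsf L(x)\mathsf R(y)\in\mathcal M_\tau$ and $z\in[A]^{P-\tau+1}$, at least one of $\mathsf L(x_{<\tau}z)$ and $\mathsf R(y_{<\tau}z)$ is unmatched by $\mathcal M$.*

Identify $[A]$ with $\mathbb Z_A$ and put $T=P+1$. Take left blocks $\beta_1,\beta_2$ and right blocks $\beta_1',\beta_2'$. For every final letter $a\in\mathbb Z_A$, mark $(\beta_1,xa)$ if $\mathsf L(x)$ is unmatched, and mark $(\beta_1',ya)$ if $\mathsf R(y)$ is unmatched. Mark no other nodes. Use the following links.

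- For each $\mathsf L(x)\mathsf R(y)\in\mathcal M_\tau$, the $\tau$-link $((\beta_1,x_{<\tau}),(\beta_1',y_{<\tau}))$.
- For each unmatched $\mathsf L(x)$, the $T$-link $((\beta_1,x),(\beta_2',x))$.
- For each unmatched $\mathsf R(y)$, the $T$-link $((\beta_2,y),(\beta_1',y))$.

The covering condition holds for the first kind of link by Theorem 8, and for the other two kinds by the definition of the marks.

Glue $k$ copies by identifying corresponding marked nodes and keeping all other nodes private. Let $W_0$ be the common set of marked nodes. Then $|W_0|=2(1-v)A^T$.

Each copy contains a matching of size $vA^T$ on its private vertices. It consists of the edges $(\beta_1,xa)(\beta_1',ya)$ for $\mathsf L(x)\mathsf R(y)\in\mathcal M$ and $a\in\mathbb Z_A$. In addition, the $T$-links of copy $1$ match all of $W_0$ into the blocks $\beta_2$ and $\beta_2'$. The gap is therefore at least

$$1+\frac{kv}{2(1-v)},$$

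which tends to $k+1$ as $v\to2/3$. Theorem 4 gives the edge-arrival case of Theorem 1(b). This completes the proof of Theorem 1. ∎

## 6. What remains open

The ratios in Theorem 1 are exact, but the bounds on $S$ and $R$ in part (b) are not claimed to be optimal. The factor $n^{c/\log\log n}$ comes from the number $t$ of colorings in Section 4.2, and the same factor appears in the single-stream bounds of [GKK, K13, AJX1].

Some restriction on $R$ is necessary whenever $\rho^*>2$, since $n$ rounds achieve ratio $2$. With near-linear memory, the number of rounds needed to beat such a threshold by a constant therefore lies between $n^{\Omega(1/\log\log n)}$ and $n$.

## References

- **[AJX1]** S. Assadi, M. Jiang, M. Xiang. Semi-streaming matching in a single pass I: A new framework for lower bounds via blueprints. STOC 2026. arXiv:2607.14644.
- **[AJX2]** S. Assadi, M. Jiang, M. Xiang. Semi-streaming matching in a single pass II: Greedy is optimal. arXiv:2607.14656, 2026.
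- **[AKLY]** S. Assadi, S. Khanna, Y. Li, G. Yaroslavtsev. Maximum matchings in dynamic graph streams and the simultaneous communication model. SODA 2016.
- **[BJN]** N. Buchbinder, K. Jain, J. Naor. Online primal-dual algorithms for maximizing ad-auctions revenue. ESA 2007.
- **[BKM]** L. Boczkowski, I. Kerenidis, F. Magniez. Streaming communication protocols. ICALP 2017. arXiv:1609.07059.
- **[F+]** E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld, A. Samorodnitsky. Monotonicity testing over general poset domains. STOC 2002.
- **[GKK]** A. Goel, M. Kapralov, S. Khanna. On the communication and streaming complexity of maximum bipartite matching. SODA 2012.
- **[K13]** M. Kapralov. Better bounds for matchings in the streaming model. SODA 2013. arXiv:1206.2269.
- **[K21]** M. Kapralov. Space lower bounds for approximating maximum matching in the edge arrival model. SODA 2021.
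- **[KP]** B. Kalyanasundaram, K. Pruhs. An optimal deterministic algorithm for online b-matching. Theoretical Computer Science 233, 2000.
- **[KVV]** R. Karp, U. Vazirani, V. Vazirani. An optimal algorithm for on-line bipartite matching. STOC 1990.
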